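\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Alph{thmI}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathsf N}\newcommand{\Nt}{\widetilde{\mathsf N}}
\newcommand{\mon}{\operatorname{Mon}}
\newcommand{\monlt}{\operatorname{Mon}_{\rm lt}}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\FM}{\operatorname{FM}}
\newcommand{\Or}{\mathrm O}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}

\title[Monodromy of moduli spaces in all degrees]{Locally trivial monodromy of singular moduli spaces of sheaves on Abelian surfaces:\\ all Mukai vectors and all degrees}
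\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the locally trivial monodromy group of the Albanese fibre of a moduli space of sheaves on an Abelian surface for every non-primitive Mukai vector $v=mw$ with $w^2=2k>0$. This removes the hypothesis $w^2>4$ from a theorem of Buelli. We then pass from $H^2$ to the whole cohomology ring. Apart from O'Grady's singular sixfold, which is also treated, the monodromy group is an extension of an explicit arithmetic spin group by $(\Z/mk)^4\oplus(\Z/m)^4$, and it splits exactly when $k$ is odd. As an application, the classical bimeromorphic Torelli theorem holds for these varieties if and only if $w^2=2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Global Torelli Theorem of Bakker and Lehn \cite{BL22} recovers a primitive symplectic variety $X$, up to bimeromorphism, from its period and from a component of the marked moduli space. To use it in a given deformation class one needs the group $\monlt^2(X)$ of locally trivial monodromy operators of $H^2(X,\Z)$. This is a quotient of the group $\monlt(X)$ of locally trivial monodromy operators of the ring $H^*(X,\Z)$.

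Let $S$ be an Abelian surface, $v=mw$ a Mukai vector with $w$ primitive and $w^2=2k>0$, and $H$ a $v$-generic polarization. For $m\geq2$ the Albanese fibre $K_v(S,H)$ of the moduli space of semistable sheaves is a singular irreducible symplectic variety, whose locally trivial deformation class depends only on $(m,k)$ \cite{PR23}. We say that the primitive symplectic varieties in this class are \emph{of type $(m,k)$}. For such an $X$, set
\[\N(X):=\{g\in\Or^+(H^2(X,\Z)) : g\text{ acts on the discriminant group as }\det(g)\}.\]

Buelli \cite{Bue25} proved that $\monlt^2(X)=\N(X)$ for $k\geq3$, following the work of Onorati, Perego and Rapagnetta on K3 surfaces \cite{OPR24}. She restricts monodromy operators to a component $Z$ of the most singular locus. This is a manifold of generalized Kummer type, whose monodromy is known by Markman \cite{Mar23} and Mongardi \cite{Mon16}. For $k=1$ and $k=2$ the manifold $Z$ is a point or a K3 surface, and these cases are deferred in \cite{Bue25} to later work. To our knowledge only $(m,k)=(2,1)$ has been settled, by Mongardi and Rapagnetta \cite{MR21}. Our first result covers the whole range.

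\begin{thmI}[Theorem \ref{main2}]\label{A}
Let $X$ be of type $(m,k)$, with $m\geq2$ and $k\geq1$. Then
\[\monlt^2(X)=\N(X).\]
In particular, $\monlt^2(X)$ equals $\Or^+(H^2(X,\Z))$ if $k=1$, and has index two in it if $k=2$.
\end{thmI}

The second result concerns all degrees. Let $\Nt_k\subset\GL_8(\Z)$ be the stabilizer of the rank seven lattice of alternating forms
\[\begin{pmatrix}k\xi&-ktI\\ ktI&\hat\xi\end{pmatrix},\qquad t\in\Z,\quad \xi\text{ an integral skew $4\times4$ matrix},\]
where $\hat\xi$ is the Hodge dual of $\xi$. We will see that $\Nt_k$ is a double cover of $\N(X)$, acting by the spin representation. Write $G_{m,k}:=(\Z/mk)^4\oplus(\Z/m)^4$, and let $\Aut_0(X)$ be the group of automorphisms acting trivially on $H^2(X,\Q)$.

\begin{thmI}[Theorems \ref{aut}, \ref{seq}, \ref{stab} and \ref{nonsplit}]\label{B}
Let $X$ be of type $(m,k)\neq(2,1)$, with $m\geq2$ and $k\geq1$.
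\begin{enumerate}
\item The kernel of $\monlt(X)\to\monlt^2(X)$ is $\Aut_0(X)\simeq G_{m,k}\rtimes\{\pm1\}$, which acts faithfully on the middle rational cohomology.
\item There is an exact sequence
\[1\longrightarrow G_{m,k}\longrightarrow\monlt(X)\longrightarrow\Nt_k\longrightarrow1,\]
and it splits if and only if $k$ is odd.
\item The group $\monlt(X)$ permutes transitively the $m^8$ components of the most singular locus. If $k\geq3$, the stabilizer of a component $Z$ is isomorphic, by restriction, to the monodromy group $\mon(Z)$ of $H^*(Z,\Z)$.
\end{enumerate}
For type $(2,1)$ one has $\monlt(X)\simeq(\Z/2)^8\rtimes\Or^+(H^2(X,\Z))$.
\end{thmI}

Thus the isomorphism $\monlt^2(X)\simeq\mon^2(Z)$ of \cite{Bue25} becomes, on the whole cohomology, an inclusion of index $m^8$.

Finally, Theorem \ref{A} decides the classical Torelli problem for these varieties. Let $\rho(k)$ be the number of prime divisors of $k$.

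\begin{thmI}[Section \ref{sectorelli}]\label{C}
Let $m\geq2$. Two varieties of type $(m,1)$ with Hodge isometric second integral cohomology are bimeromorphic. If $X$ is very general of type $(m,k)$, the varieties of that type whose second integral cohomology is Hodge isometric to $H^2(X,\Z)$ form exactly $2^{\rho(k)}$ bimeromorphism classes.
\end{thmI}

\subsection*{Outline of the proof}
We replace the smallest stratum of the singular locus by the largest one. Its normalization, or a double cover of it when $m=2$, has first Betti number $8$ for every $k$. Each class in $H^2(X)$ induces on its first homology one of the forms displayed above, so every monodromy operator lifts to $\Nt_k$. A Clifford algebra computation then gives $\monlt^2(X)\subseteq\N(X)$. The role of the spin representation was discovered by Markman \cite{Mar23}, on the third cohomology of generalized Kummer manifolds. The use of the Albanese variety of a distinguished subvariety goes back to Namikawa \cite{Nam02}.

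For the opposite inclusion we use a groupoid of deformations and Fourier--Mukai isomorphisms, as in \cite{Mar23,OPR24,Bue25}, but we generate the group by Eichler transvections. The resulting proof of Theorem \ref{A} is uniform in $(m,k)$ and does not use the monodromy of the smooth moduli spaces.

For Theorem \ref{B} we extend to singular varieties the deformation invariance of $\Aut_0$ (Hassett and Tschinkel \cite{HT13}) and the triviality of local systems on the marked moduli space (Markman \cite{Mar21}). We compute $\Aut_0(X)$ with a Lagrangian fibration, following the strategy of Mongardi and Wandel \cite{MW17}, and prove faithfulness with disjoint Lagrangian projective spaces. The group $\Aut_0$ of singular symplectic varieties is also the subject of a recent preprint of Denisi and Onorati \cite{DO26}. We do not use it, and we claim no priority for Lemma \ref{const} or for the abstract structure of $\Aut_0(X)$. The obstruction to splitting comes from the traces of symmetric sheaves at the $2$-torsion points of $S$.

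\subsection*{Plan of the paper}
Section \ref{secprel} lists the results that we quote. Section \ref{secupper} bounds $\monlt^2$ from above, and Section \ref{seclower} completes the proof of Theorem \ref{A}. Sections \ref{secaut} and \ref{secfull} prove Theorem \ref{B}, and Section \ref{sectorelli} proves Theorem \ref{C}. The purely algebraic arguments are in Appendix \ref{app}.

\section{Preliminaries}\label{secprel}
In this section we fix notation and state the known facts on which the proofs rest. Definitions are as in \cite{BL22} and \cite[Section 1]{Bue25}.

\subsection{Locally trivial families}
A primitive symplectic variety has no nonzero vector fields. It has a universal locally trivial deformation with smooth base, for which the local Torelli theorem holds \cite[Sections 4, 5]{BL22}. A proper locally trivial family over a smooth base is locally a topological product, compatibly with singular loci \cite[Proposition 5.1]{AV21}. Parallel transport is therefore defined on $H^*(X,\Z)$. As usual, isomorphisms count as parallel transport operators. One has $\monlt^2(X)\subseteq\Or^+(H^2(X,\Z))$ \cite[Lemma 1.13]{OPR24}.

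\begin{thm}[{\cite[Theorem 1.1]{BL22}}]\label{torelli}
Let $\mathfrak M$ be a component of the marked moduli space of primitive symplectic varieties with $b_2\geq5$. The period map $\mathfrak M\to\Omega$ is a local isomorphism whose image has countable complement. It is bijective over Mumford--Tate general points, and its fibres consist of pairwise bimeromorphic varieties.
\end{thm}

\subsection{Moduli spaces of sheaves on Abelian surfaces}
An \emph{$(m,k)$-triple} is a triple $(S,v,H)$ as in the Introduction. We assume $m\geq2$ unless stated otherwise. Let $\FM$ be the Fourier--Mukai functor of the Poincar\'e bundle and let $\wp$ be the first Chern class of that bundle. Write $(r,\xi,a)^\vee=(r,-\xi,a)$. The following facts are in \cite{Yos01,PR23,PR24}; see also \cite[Sections 1.2, 2.1, 3.1, 3.2]{Bue25}.

\begin{enumerate}
\item[(F1)] For $m\geq1$, the map $a_v(F)=(\det\FM(F),\det F)$ is the Albanese map of $M_v=M_v(S,H)$, and it is an isotrivial fibration. Its fibres, which we call the \emph{fibres of the triple}, are normal, irreducible and simply connected, of dimension $2m^2k-2$. Their smooth points are the stable sheaves. The most singular locus $K^{ms}$ of a fibre $K$ consists of its points $E^{\oplus m}$, with $E\in M_w$.
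\item[(F2)] There is a homomorphism $\theta_v\colon v^\perp\to H^2(M_v,\Z)$, determined by its restriction to the stable locus, such that $\theta_v(x)$ pulls back to
\begin{equation}\label{theta}
[p_{T*}(\operatorname{ch}(\mathcal F)\cdot x^\vee)]_2\in H^2(T,\Q)
\end{equation}
for every flat family $\mathcal F$ of stable sheaves over $T$. If $x$ is algebraic, then $\theta_v(x)$ is the class of Le Potier's determinant bundle, and the formula also holds for semistable families. Restriction to a fibre $K$ gives an isometry $\lambda\colon v^\perp\to H^2(K,\Z)$, which is bijective as $m\geq2$.
\item[(F3)] Suppose that $v$ has positive rank. There is a constant $R$, depending only on the rank and on $v^2$, with the following property. In each chamber cut out by the classes $D\in\mathrm{NS}(S)$ with $-R\leq D^2<0$, all polarizations are $v$-generic and define the same moduli space. For generic $H$, tensor product with any line bundle is an isomorphism of moduli spaces.
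\item[(F4)] If $\mathrm{NS}(S)=\Z h$ with $h$ ample, and $v$ has positive rank, then $\FM$ maps $M_{e^{lh}v}$ isomorphically onto a moduli space on $\hat S$ for all $l\gg0$.
\item[(F5)] In a polarized Abelian scheme over a smooth variety, along which $v$ stays algebraic, $v$-genericity is Zariski open. Over this open set the fibres of the maps $a_v$ form a locally trivial family, and $\theta_v$ is flat.
\end{enumerate}

\subsection{The action of $S\times\hat S$}\label{secaction}
The torus $A=S\times\hat S$ acts on $M_v$ by $(s,\LL)\cdot F=t_{s*}F\otimes\LL$. One has $a_v(zF)=a_v(F)+m\psi(z)$ for an isogeny $\psi$ depending only on $w$ \cite[Section 4]{Yos01}. So $A$ permutes the fibres transitively, with stabilizer $G_v=\ker(m\psi)$. We set $G_w=\ker\psi$.

The involution $\iota=(-1_S)^*$ of $M_v$ satisfies $\iota z\iota=-z$. It preserves finitely many fibres, and at least one; we call them \emph{symmetric}. By (F2), the group $G_v\rtimes\langle\iota\rangle$ acts trivially on $H^2$ of a symmetric fibre.

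Let $V=H_1(A,\Z)$ and let $\mu\colon A\times S\to S$ be $\mu(s,\LL,y)=y-s$. For $x\in v^\perp$ put
\begin{equation}\label{omegadef}
\omega_x:=[p_{A*}(\mu^*w\cdot e^{\wp}\cdot x^\vee)]_2\in H^2(A,\Z)=\textstyle\bigwedge^2V^*.
\end{equation}
By \eqref{theta}, an orbit map $A\to M_v$ pulls $\theta_v(x)$ back to $m\omega_x$. We denote by $\Nt\subset\GL(V)$ the stabilizer of the lattice $\{\omega_x:x\in v^\perp\}$.

A \emph{standard triple} is one with $\mathrm{NS}(S)=\Z h$, $h^2=2$ and $w=(1,0,-k)$. In this case
\[\Lambda:=v^\perp=L\oplus\Z\delta,\qquad L=H^2(S,\Z),\quad\delta=(1,0,k),\quad\delta^2=-2k,\]
and $K_v$ denotes the fibre over $0$. For a subscheme $\Xi$ of length $k$ we have $a_w(I_\Xi\otimes\LL)=(-\sum\Xi,\LL)$. Hence
\[\psi(s,\LL)=(-ks,\LL),\qquad G_w=S[k],\qquad G_v=S[mk]\times\hat S[m]\simeq G_{m,k}.\]
Choose an oriented basis $x_1,\dots,x_4$ of $H^1(S,\Z)$ and write $\wp=\sum x_i\wedge y_i$. Then $V=\Z^4\oplus\Z^4$ and $V':=\psi^{-1}(V)=\frac1k\Z^4\oplus\Z^4$. Since $\mu^*w=1-k[\Delta]$, formula \eqref{omegadef} gives
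\begin{equation}\label{omega}
\omega_{\xi+t\delta}=k\xi+\hat\xi-kt\wp=\begin{pmatrix}k\xi&-ktI\\ ktI&\hat\xi\end{pmatrix}.
\end{equation}
Here $\hat\xi=-p_{\hat S*}(\xi\wp^2/2)$ is the Hodge dual of $\xi$; for instance $\widehat{x_1\wedge x_2}=y_3\wedge y_4$. As skew matrices, $\xi\hat\xi=\hat\xi\xi=-\frac12(\xi,\xi)I$. In particular $\Nt=\Nt_k$. Each $\phi\in\Nt$ defines $g_\phi\in\GL(\Lambda)$ by $\phi^*\omega_{g_\phi x}=\omega_x$.

\section{A spin representation from the singular locus}\label{secupper}
In this section we work with a standard triple and show that every monodromy operator of $H^2(K_v,\Z)=\Lambda$ lifts to $\Nt$.

\subsection{The largest component of the singular locus}
Put $u=(m-1)w$ and
\[Y:=\{(F,E)\in M_u\times M_w: a_u(F)+a_w(E)=0\}.\]
Let $j\colon Y\to K_v$ be the direct sum map. The map $(F,E)\mapsto a_u(F)$ makes $Y$ a fibre bundle over $S\times\hat S$ with simply connected fibre $K_u\times K_w$. So $Y$ is normal and irreducible, and $\pi_1(Y)\simeq\Z^8$.

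\begin{lem}\label{lift}
For every $g\in\monlt^2(K_v)$ there is a homeomorphism $f$ of $Y$ such that $f^*j^*(gx)=j^*x$ for all $x\in\Lambda$.
\end{lem}
\begin{proof}
By (F1), the singular locus of $K_v$ is the union, for $1\leq i\leq m/2$, of the loci of sums $F\oplus E$ with $v(E)=iw$. The $i$-th locus is irreducible of dimension $2k((m-i)^2+i^2)$. Hence $j(Y)$ is the unique component of maximal dimension. Let $\overline Y$ be its normalization. In a locally trivial family these normalizations form a locally trivial family mapping to the given one. A loop inducing $g$ therefore gives a homeomorphism $\overline f$ of $\overline Y$ which preserves the smooth locus and is compatible with $g$.

If $m\geq3$, then $j$ is finite and generically injective, so $\overline Y=Y$ and we are done.

If $m=2$, then $Y$ is smooth and $\overline Y$ is its quotient by the exchange of the factors. The fixed locus has codimension $2k+2\geq4$, and the exchange acts as $-1$ on $\pi_1(Y)$. Thus $\pi_1(\overline Y_{\rm reg})$ contains $\Z^8$ with index two, and all its other elements have order two. The subgroup $\Z^8$ is then characteristic, so $\overline f$ lifts to the complement of the fixed locus. The lift extends to $Y$, because $Y\to\overline Y$ is proper, and bijective over the singular locus.
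\end{proof}

\subsection{Action on the first homology}
\begin{prop}\label{upper}
Every $g\in\monlt^2(K_v)$ is of the form $g_\phi$ with $\phi\in\Nt$. Consequently $\monlt^2(K_v)\subseteq\N(K_v)$.
\end{prop}
\begin{proof}
Consider the finite \'etale cover
\[\pi\colon K_u\times K_w\times A\to Y,\qquad(F,E,z)\mapsto\big(z\cdot F,\ (-(m-1)z)\cdot E\big).\]
It identifies $H_1(Y,\Q)$ with $V_\Q$, and $H_1(Y,\Z)$ with $\frac1{m-1}V'$. We claim that
\begin{equation}\label{kunneth}
\pi^*j^*x=\kappa_x+\Omega_x,\qquad\kappa_x\in H^2(K_u\times K_w,\Q),\quad\Omega_x=m(m-1)\,\omega_x.
\end{equation}
There is no mixed K\"unneth component. For algebraic $x$, (F2) shows that the component on $A$ is $((m-1)+(m-1)^2)\omega_x$. The identity is preserved by deformations of the triple. By (F3) and (F5), any primitive $\beta\in h^\perp\subset L$ with $\beta^2<-R$ becomes algebraic on some deformation. These classes, together with $h$ and $\delta$, span $\Lambda_\Q$, which proves \eqref{kunneth}.

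Let $d=\dim Y$ and $\alpha,\beta\in H^1(Y,\Q)=V_\Q^*$. If $\Omega_x$ is non-degenerate, its dual form satisfies $4\Omega_x^3\alpha\beta=\Omega_x^\vee(\alpha,\beta)\,\Omega_x^4$. Expanding \eqref{kunneth} and using $d\binom{d-1}3=4\binom d4$, we obtain
\[d\int_Y(j^*x)^{d-1}\alpha\beta=\Omega_x^\vee(\alpha,\beta)\int_Y(j^*x)^d.\]
The last integral is positive for $x$ ample, hence nonzero for general $x$. So the class $j^*x$ and the ring $H^*(Y,\Q)$ determine $\omega_x$ for general $x$.

Take $f$ as in Lemma \ref{lift}, and let $\phi$ be its action on $H_1(Y,\Q)$. Then $\phi^*\omega_{gx}=\omega_x$ for general $x$, and so for all $x$ by linearity. Moreover $\phi(V')=V'$. By Lemma \ref{clifford}, $\phi$ lies in $\Nt$ and $g$ acts on the discriminant group as $\det(g)$. Since $g$ preserves the orientation, $g\in\N(K_v)$.
\end{proof}

\section{A groupoid of modular operators}\label{seclower}
We now construct monodromy operators, keeping track of their effect on the torus $A$ for later use. Theorem \ref{A} is proved at the end of the section.

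\subsection{Chains}
\begin{defn}
An \emph{elementary move} between fibres of two $(m,k)$-triples is one of the following:
\begin{enumerate}
\item[(a)] transport along a path in a family of fibres as in (F5);
\item[(b)] the restriction of an isomorphism $M_v(S,H)\to M_{v'}(S',H')$ induced by the identity functor, an isomorphism of Abelian varieties, an element of $A$, tensor product with a line bundle, the functor $\FM$, or, in rank zero, the duality $F\mapsto\mathcal Ext^1(F,\mathcal O_S)$.
\end{enumerate}
A \emph{chain} is a sequence of elementary moves and their inverses. The parallel transport operator $\gamma$ that it induces on cohomology is called \emph{modular}.
\end{defn}

The isomorphisms in (b) respect fibres because $a_v$ is the Albanese map. Any two fibres of $(m,k)$-triples are joined by a chain: this is how \cite[Theorem 1.7]{PR23} is proved.

Each move carries the action of $A$ to that of $A'=S'\times\hat S'$ through an isomorphism of real tori. In case (a) this is parallel transport, and for $\FM$ it is Mukai's exchange of translations and tensor products \cite[(3.1)]{Muk81}. By \eqref{theta}, each move also carries $\theta_v(x)$ to $\theta_{v'}(gx)$ for an isometry $g\colon v^\perp\to v'^\perp$. For the duality, $gx=x^\vee$. For the other moves, $g$ is the restriction of the induced isometry of Mukai lattices; compare \cite[Propositions 2.4, 2.5]{Yos01}. Hence a chain defines an isomorphism $\phi\colon A\to A'$ such that, with $g=\lambda'^{-1}\gamma\lambda$,
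\begin{equation}\label{equiv}
\phi(G_v)=G_{v'},\qquad\gamma z\gamma^{-1}=\phi(z)\ \text{ for }z\in G_v,\qquad\phi^*\omega'_{gx}=\omega_x.
\end{equation}
In particular $G_v\simeq G_{m,k}$ and $\Nt\simeq\Nt_k$ for every triple.

\subsection{Mukai vectors of positive rank}
\begin{prop}\label{parabolic}
Let $(S,v,H)$ be an $(m,k)$-triple with $S$ of Picard rank one and $v$ of positive rank. If $g\in\SO^+(\widetilde H(S,\Z))$ fixes $v$ and $(0,0,1)$, then $g|_{v^\perp}$ is induced by a closed chain.
\end{prop}
\begin{proof}
Call an Abelian surface \emph{marked} if it comes with an oriented basis of $H_1$, so that its $H^2$ is the fixed lattice $L=\bigwedge^2(\Z^4)^*$. We use three classical facts (see \cite{Shi78}). The marked surfaces on which a given class of positive square is ample form a Siegel space. Every primitive sublattice of signature $(1,1)$ is the N\'eron--Severi lattice of a marked surface, with either half of the positive cone as ample cone. The map $\SL_4(\Z)\to\SO^+(L)$ is surjective.

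Mark $S$ and write $w=(r,\xi,a)$. After tensoring with a power of $H$, we may assume that $\xi$ is ample. Let $\eta=\xi+rB$, with $B\in L$, have positive square. An \emph{$\eta$-model} is a fibre $K'$ of a triple $(S',e^Bv,H')$, where $S'$ is marked and $c_1(H')\in\Q_{>0}\eta$. It is marked by $\lambda'\circ e^B\colon v^\perp\to H^2(K',\Z)$. We claim that any two models are joined by a chain respecting the markings.

For two models with the same $\eta$, join the surfaces by a path in the Siegel space. Project it to a fine moduli space of polarized Abelian surfaces with level structure, and move it off the non-generic locus. Then (F5) gives the chain.

Next let $\eta_1,\eta_2$ be adjacent in the sense of Lemma \ref{walls}. Choose a marked surface on which both are ample, and whose N\'eron--Severi lattice is the saturation of $\langle\eta_1,\eta_2\rangle$. The two classes lie in the same chamber, and $(\eta_2-\eta_1)/r$ is algebraic. By (F3), a tensor product and a change of polarization take an $\eta_1$-model to an $\eta_2$-model. The claim now follows from Lemma \ref{walls}.

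Write $g=e^B\circ\alpha$ with $\alpha\in\SO^+(L)$, so that $\alpha w=e^{-B}w$. A lift of $\alpha$ to $\SL_4(\Z)$ is an isomorphism from $S$ to another marked surface. It induces an isomorphism $f$ from our $\xi$-model $K$ to an $\alpha\xi$-model $K'$, with $f_*\lambda=\lambda'\alpha=\lambda'e^{-B}g$. The claim gives a modular $\gamma$ with $\gamma\lambda=\lambda'e^{-B}$. Then $\gamma^{-1}f_*$ induces $g$.
\end{proof}

\subsection{The monodromy group in degree two}
\begin{thm}\label{main2}
If $X$ is of type $(m,k)$, with $m\geq2$ and $k\geq1$, then $\monlt^2(X)=\N(X)$. For a fibre of a triple, every element of this group is induced by a closed chain. The map $\phi\mapsto g_\phi$ sends $\Nt_k$ onto $\N(X)$ with kernel $\{\pm1\}$.
\end{thm}
\begin{proof}
It suffices to treat $K_v$ for a standard triple. Let $\mathcal M\subseteq\monlt^2(K_v)$ be the group induced by closed chains. By Proposition \ref{upper} we must show that $\N(K_v)\subseteq\mathcal M$.

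Write $L=U_1\oplus U_2\oplus U_3$, where $U_i$ is a hyperbolic plane with basis $e_i,f_i$, and $h=e_1+f_1$. Let $e\in\{e_2,f_2\}$. By Proposition \ref{parabolic}, $\mathcal M$ contains $\SO^+(L)$, and so the Eichler transvections $t(e,a)$ for $a\in U_1\oplus U_3$ (see Appendix \ref{seceichler}).

For $l\gg0$, the functor $\FM(-\otimes H^l)$ defines a chain by (F4). It sends $w$ to a vector of rank $l^2-k>0$, and $u_l=e^{-lh}=(1,-lh,l^2)$ to $(0,0,1)$. Applying Proposition \ref{parabolic} on $\hat S$, we see that every element of $\SO^+(\widetilde H(S,\Z))$ fixing $w$ and $u_l$ restricts to an element of $\mathcal M$. Now $(\delta,u_l)=-(l^2+k)$ and $(f_1,u_l)=-l$. So both $e$ and
\[a_l:=l\delta-(l^2+k)f_1\]
are orthogonal to $w$ and $u_l$, and $t(e,a_l)\in\mathcal M$. By additivity $t(e,l\delta)\in\mathcal M$. Two consecutive values of $l$ give $t(e,\delta)\in\mathcal M$. By Lemma \ref{eichler}, $\mathcal M$ contains all elements of $\N(K_v)$ of determinant $1$.

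It remains to find an element of $\mathcal M$ of determinant $-1$, and we may do so for any triple. Take a surface with N\'eron--Severi group $\Z h'$, where $h'^2=2k$, and $v'=m(0,h',0)$. The duality is an exact anti-equivalence of pure one-dimensional sheaves which changes the sign of slopes, so it is an automorphism of $M_{v'}$. Followed by an element of $A$, it preserves a fibre. It acts on $v'^\perp=H^0\oplus h'^\perp\oplus H^4$ by $x\mapsto x^\vee$, with determinant $(-1)^5$. Hence $\mathcal M=\N(K_v)$.

Finally, the image of $\Nt_k$ contains $\N(K_v)$ by Proposition \ref{upper}. By Lemma \ref{clifford} it lies in $\pm\N(K_v)$ and does not contain $-1$, and the kernel is $\{\pm1\}$.
\end{proof}

\section{Automorphisms acting trivially on the second cohomology}\label{secaut}
In this section we show that $\Aut_0$ is a deformation invariant, and then determine it by using two different triples. We write $2n$ for the dimension, so that $n=m^2k-1$ for type $(m,k)$.

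\subsection{Deformation invariance}
\begin{lem}\label{const}
Let $\mathcal X\to U$ be the universal locally trivial deformation of a primitive symplectic variety $X=X_0$. After shrinking $U$, the finite group $\Aut_0(X)$ acts fibrewise on $\mathcal X$, and $\Aut_0(X)\to\Aut_0(X_b)$ is bijective for all $b\in U$.
\end{lem}
\begin{proof}
The group is finite because it fixes a K\"ahler class and there are no vector fields. It acts on the universal family, trivially on $U$ by local Torelli, and faithfully on the nearby fibres. Identify all fibres with $X$ topologically. We claim that if $b_i\to0$ and $f_i\in\Aut_0(X_{b_i})$, then a subsequence of $(f_i)$ converges uniformly to an element of $\Aut_0(X)$.

The graph $\Gamma_i$ of $f_i$ satisfies
\begin{equation}\label{graph}
\int_{\Gamma_i}p_1^*(x_1\cdots x_r)\,p_2^*(x_{r+1}\cdots x_{2n})=\int_Xx_1\cdots x_{2n}\qquad(x_1,\dots,x_{2n}\in H^2).
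\end{equation}
A K\"ahler form on $X$ extends to a continuous family of K\"ahler forms on the nearby fibres (see \cite[Proposition 5]{Nam01} and \cite[Section 6]{BL22}). So the graphs have bounded volume. By Bishop's theorem a subsequence converges to an effective cycle $\Gamma$ on $X\times X$, which also satisfies \eqref{graph}.

Let $\sigma$ be the symplectic class. The class $p_1^*\sigma^n\,p_2^*\bar\sigma^n$ has nonzero integral on $\Gamma$. For reasons of Hodge type, its integral vanishes on any component that does not dominate both factors. So some component $\Gamma_0$ dominates both.

Let $\kappa$ be a K\"ahler class, and let $\kappa_1,\kappa_2$ be its two pull-backs to a K\"ahler resolution of $\Gamma_0$. They are nef, and $\kappa_i^{2n}=\deg(p_i|_{\Gamma_0})\,\kappa^{2n}$. By \eqref{graph} we have $(\kappa_1+\kappa_2)^{2n}\leq2^{2n}\kappa^{2n}$, with equality only if $\Gamma=\Gamma_0$. For nef and big classes on a compact K\"ahler manifold, the Khovanskii--Teissier inequality reads
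\[\big((\kappa_1+\kappa_2)^{2n}\big)^{1/2n}\geq(\kappa_1^{2n})^{1/2n}+(\kappa_2^{2n})^{1/2n},\]
and equality forces the classes to be proportional \cite{FX19}. Hence $\Gamma=\Gamma_0$, both projections have degree one, and $\kappa_1=\kappa_2$. The last equality makes the projections finite, so they are isomorphisms by normality. Thus $\Gamma$ is the graph of an automorphism, which lies in $\Aut_0(X)$ by \eqref{graph} and the Fujiki relation. Convergence of the graphs gives uniform convergence, and the claim is proved.

Fix a small $\varepsilon>0$. For $b$ near $0$, each element of $\Aut_0(X_b)$ is now $\varepsilon$-close to a unique element of $\Aut_0(X)$. This defines a retraction of groups $\Aut_0(X_b)\to\Aut_0(X)$. Its kernel is a finite group acting effectively on the connected manifold $X_{\rm reg}$ with orbits of diameter at most $2\varepsilon$. By Newman's theorem \cite{Dre69}, such a group is trivial once $\varepsilon$ is small enough.
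\end{proof}

\subsection{Lagrangian projective spaces}
\begin{prop}\label{faithful}
For every fibre $K$ of an $(m,k)$-triple, $G_v$ acts faithfully on $H^{2n}(K,\Q)$.
\end{prop}
\begin{proof}
By \eqref{equiv} we may choose the triple. Let $S=C\times C'$, where the elliptic curves $C,C'$ are related by an isogeny of degree $kn$. The isogeny gives a class $D\in\mathrm{NS}(S)$ orthogonal to $C$ and $C'$, with $D^2=-2kn$. The class $h=mk(C+C')+D$ is ample of square $2k$. Take $v=m(0,h,1)$, and a $v$-generic $H$ such that neither $H\cdot C$ nor $H\cdot C'$ is a multiple of $H\cdot h$.

The class $mh-C=nC+(n+1)C'+mD$ is primitive and isotropic of positive degree. So it is the class of an elliptic curve $C_2$, and $C\cdot C_2=n+1$. Let $E_1$ and $E_2$ be line bundles on $C$ and $C_2$ with
\[\chi(E_1)=\lfloor H\cdot C/H\cdot h\rfloor,\qquad\chi(E_2)=m-\chi(E_1).\]
Every non-split extension $0\to E_1\to F\to E_2\to0$ has Mukai vector $v$ and is stable. Indeed, its only proper nonzero saturated subsheaves are $E_1$ and a proper subsheaf of $E_2$, and both have slope less than $1/(H\cdot h)$.

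We obtain a morphism from $\PP\operatorname{Ext}^1(E_2,E_1)=\PP^n$ to the stable locus. It is an embedding: as $\operatorname{Hom}(E_1,E_2)=0$, an isomorphism between two such extensions, over $\C$ or over $\C[\epsilon]$, preserves $E_1$ and acts on $E_1$ and $E_2$ by scalars. The image $P$ lies in a fibre. After moving $E_1,E_2$ by an element of $A$, we have $P\subset K_{\rm reg}$.

The submanifold $P$ is Lagrangian, so its class in $H^{2n}(K,\Q)$ has square $(-1)^n(n+1)\neq0$. If $z=(s,\LL)\in G_v$ fixes this class, then $zP$ meets $P$. Since $E_1$ is the largest subsheaf of $F$ supported on a translate of $C$, it follows that $zE_1\simeq E_1$. By symmetry, an element $z$ acting trivially on $H^{2n}(K,\Q)$ also fixes a line bundle on a translate of $C'$. Then $s\in C\cap C'=0$, and $\LL$ is trivial on both $C$ and $C'$. So $z=0$.
\end{proof}

\subsection{The group $\Aut_0$}
\begin{thm}\label{aut}
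Let $K$ be a symmetric fibre of an $(m,k)$-triple. Then $\Aut_0(K)=G_v\rtimes\langle\iota\rangle$ if $(m,k)\neq(2,1)$, and $\Aut_0(K)=G_v$ otherwise. For every $X$ of type $(m,k)$, the group $\Aut_0(X)$ is isomorphic to $\Aut_0(K)$ and acts faithfully on $H^{2n}(X,\Q)$.
\end{thm}
\begin{proof}
For $(m,k)=(2,1)$, the blow-up of the singular locus is a manifold of type OG6. Its second rational cohomology is spanned by $H^2(K,\Q)$ and the exceptional divisor \cite{PR13}, and its group $\Aut_0$ has order $2^8$ \cite{MW17}. So $|\Aut_0(K)|\leq|G_v|$, and we conclude by Proposition \ref{faithful} and Lemma \ref{const}.

Let $(m,k)\neq(2,1)$, so that $2G_v\neq0$. If some $z\iota$ acted trivially on $H^{2n}(K,\Q)$, so would its commutators with $G_v$, which form $2G_v$. Hence $G_v\rtimes\langle\iota\rangle$ acts faithfully. By Lemma \ref{const} it remains to show, for one fibre $K$ of one triple, that every $f\in\Aut_0(K)$ is induced by $A\rtimes\langle\iota\rangle$.

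Take a very general $(S,H)$ with $h=c_1(H)$ primitive of square $2k$, and $v=m(0,h,0)$. Choose $K$ so that supports define a Lagrangian fibration $K\to|H^m|=\PP^n$. Over a smooth curve $C$, the fibre is a torsor under the kernel of the sum map $\operatorname{Pic}^0(C)\to S$. This kernel is an Abelian variety, since $H_1(C,\Z)\to H_1(S,\Z)$ is onto. As $f$ fixes the pull-back of $\mathcal O(1)$, it induces a projectivity $\overline f$ of $|H^m|$.

By Reider's theorem $H^m$ is very ample. The singular curves form the dual variety of $S$, whose general point is a curve with one node. That curve is irreducible, since two curves on $S$ have intersection number at least $2$. The fibre over it contains a copy of $\C^*$, so it is not an Abelian variety. Therefore $\overline f$ preserves the dual variety. By biduality it comes from an automorphism of $S$ preserving $H^m$, which is $\pm1$ followed by a translation. After composing with an element of $\hat S$, which does not move supports, this automorphism preserves $K$. We may thus assume that $\overline f$ is the identity.

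Now $f$ is symplectic, so it commutes with the Hamiltonian vector fields of local functions on the base. It is therefore a translation on the fibre over each smooth $C$, by a torsion point
\[x_C\in\operatorname{Pic}^0(C)_{\rm tors}=\operatorname{Hom}(H_1(C,\Z),\Q/\Z).\]
This point is invariant under the monodromy of the linear system. The vanishing cycles are primitive, because the nodal curves are irreducible. So $x_C$ kills them, by the Picard--Lefschetz formula. They generate the kernel of $H_1(C,\Z)\to H_1(S,\Z)$, hence $x_C=\LL|_C$ for a torsion point $\LL\in\hat S$. Then $f$ is the tensor product with $\LL$.
\end{proof}

\section{The monodromy group of the cohomology ring}\label{secfull}
In this section we finish the proof of Theorem \ref{B}. We first identify the kernel of the restriction to $H^2$, then compare with the most singular locus, and finally treat even $k$.

\subsection{The exact sequence}
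A \emph{natural local system} on a deformation class is a rule $X\mapsto\mathbb H(X)$, functorial for isomorphisms, that forms a local system of sets in every locally trivial family, compatibly with base change. Examples are $H^*(X,\Z)$ and $H^*(X^{ms},\Z)$.

\begin{prop}\label{kernel}
Let $X$ be a primitive symplectic variety with $b_2\geq5$, and let $\mathbb H$ be a natural local system. A loop acting trivially on $H^2(X,\Q)$ acts on $\mathbb H(X)$ as an element of $\Aut_0(X)$. If $X$ is of type $(m,k)$, the monodromy action on $\mathbb H(X)$ factors through $\monlt(X)$.
\end{prop}
\begin{proof}
Let $\mathfrak M$ be a component of the marked moduli space containing $X$. To a point $X'$ of $\mathfrak M$ attach the set of $\Aut_0(X')$-orbits of bijections $\mathbb H(X')\to\mathbb H(X)$. By Lemma \ref{const}, these sets form a local system on $\mathfrak M$. The given loop defines a loop in $\mathfrak M$, so it suffices to prove that every local system on $\mathfrak M$ is constant.

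Cover $\mathfrak M$ by open sets $U_i$ which the period map identifies with geodesically convex sets $B_i\subset\Omega$. By Theorem \ref{torelli}, the image of a finite intersection of the $U_i$ contains all Mumford--Tate general points of the corresponding intersection of the $B_i$. These points form a dense connected subset, being the complement of countably many proper analytic subsets. So the two covers have connected intersections and the same nerve. Hence every local system on $\mathfrak M$ is pulled back from the image of the period map. Now $\Omega$ is homotopy equivalent to $S^2$, and removing a closed countable subset leaves it simply connected. This proves the first assertion.

For the second, apply the first to $H^*(X,\Z)\sqcup\mathbb H(X)$ and use the faithfulness in Theorem \ref{aut}.
\end{proof}

\begin{thm}\label{seq}
For $X$ of type $(m,k)$, the kernel of $\monlt(X)\to\monlt^2(X)$ is $\Aut_0(X)$. For a fibre $K$ of a triple, every element of $\monlt(K)$ is modular. If $(m,k)\neq(2,1)$, the assignment $\gamma\mapsto\phi$ gives an exact sequence
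\begin{equation}\label{ext}
1\longrightarrow G_v\longrightarrow\monlt(K)\longrightarrow\Nt\longrightarrow1.
\end{equation}
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{kernel} and Theorem \ref{aut}. The modular operators contain $\Aut_0(K)$, and they surject onto $\monlt^2(K)$ by Theorem \ref{main2}. This gives the second.

Let $(m,k)\neq(2,1)$. By \eqref{equiv}, a closed chain has $\phi\in\Nt$. If its operator $\gamma$ is trivial, then $g_\phi=1$, so $\phi=\pm1$. Also $\phi$ is trivial on $G_v$, so $\phi=1$ because $2G_v\neq0$. Thus $\gamma\mapsto\phi$ is well defined. It sends $G_v$ to $1$ and $\iota$ to $-1$, and it induces the isomorphism $\monlt^2(K)\simeq\Nt/\{\pm1\}$. Exactness follows.
\end{proof}

\subsection{The most singular locus}
\begin{thm}\label{stab}
Let $X$ be of type $(m,k)$. The group $\monlt(X)$ acts transitively on the $m^8$ components of $X^{ms}$. If $k\geq3$, the stabilizer of a component $Z$ restricts isomorphically onto $\mon(Z)$. If $k$ is odd and $(m,k)\neq(2,1)$, then \eqref{ext} splits. For type $(2,1)$ one has $\monlt(X)\simeq G_{2,1}\rtimes\Or^+(H^2(X,\Z))$.
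\end{thm}
\begin{proof}
By Proposition \ref{kernel}, $\monlt(X)$ acts on $H^*(X^{ms},\Z)$. Take $X=K_v$ for a standard triple. By (F1), the components of $X^{ms}$ are the fibres of $a_w$ over the $m$-torsion points. The group $G_v$ permutes them transitively, and the stabilizer of $Z=K_w$ in it is $G_w$. Let $\mathcal G_Z$ be the stabilizer of $Z$ in $\monlt(X)$. For type $(2,1)$ we have $G_w=0$, so $\mathcal G_Z$ is a complement to $\Aut_0(X)=G_v$. Otherwise $\mathcal G_Z$ is an extension of $\Nt$ by $G_w$, and it contains $\iota$.

Let $k$ be odd and $\gamma\in\mathcal G_Z$. Since $-1$ is central in $\Nt$, we have $\gamma\iota\gamma^{-1}=(2z)\iota=z\iota z^{-1}$ for a unique $z\in G_w$. So the centralizer of $\iota$ in $\mathcal G_Z$ maps isomorphically onto $\Nt$.

Let $k\geq3$. Restriction $H^2(X,\Z)\to H^2(Z,\Z)$ is $m$ times an isometry \cite[Section 2.2]{Bue25}, and $\mon^2(Z)=\N(Z)$ \cite{Mar23,Mon16}. So $\mathcal G_Z\to\mon(Z)$ induces an isomorphism between the quotients acting in degree two. The kernel of $\mathcal G_Z\to\monlt^2(X)$ is $S[k]\rtimes\langle\iota\rangle$. This group is $\Aut_0(Z)$ \cite{BNS11}, and it acts faithfully on $H^*(Z,\Z)$ \cite{Ogu20}. By Proposition \ref{kernel} it is therefore also the kernel of $\mon(Z)\to\mon^2(Z)$.
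\end{proof}

\subsection{The case of even $k$}\label{seceven}
The group $A[2]$ acts projectively on the space $\C^{S[2]}$ of functions on $S[2]$, by translations and by multiplication with characters. This is the irreducible Schr\"odinger representation, so $A[2]$ is its own centralizer in $\mathrm{PGL}(\C^{S[2]})$. Let $\mathcal N$ be its normalizer.

\begin{thm}\label{nonsplit}
If $k$ is even, then \eqref{ext} does not split.
\end{thm}
\begin{proof}
We show that a splitting would lift the action of $\Nt$ on $A[2]$ to a homomorphism $\Nt\to\mathcal N$. For a triple with $w=(0,h,0)$, this contradicts Lemma \ref{nolift}.

\emph{Step 1: symmetric chains.} Call a chain \emph{symmetric} if all its fibres and line bundles are symmetric and all the elements of $A$ that it uses are $2$-torsion. Such a chain commutes with $\iota$. Every line bundle is a symmetric one twisted by an element of $\hat S$. Two paths of fibres over the same path of surfaces differ by a path of translations. Translations can be moved past any elementary move. So every chain starting at a symmetric fibre has the same operator as a symmetric chain followed by one element $z\in A$.

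Suppose that \eqref{ext} splits on a symmetric fibre $K$. The image of $-1$ has the form $(2y)\iota=y\iota y^{-1}$ with $y\in A$. Replacing $K$ by $y^{-1}K$, we may assume that it is $\iota$. The splitting then takes values in the centralizer $\mathcal C$ of $\iota$. For an element of $\mathcal C$, the translation $z$ above satisfies $2z=0$, by Proposition \ref{faithful}. Hence every element of $\mathcal C$ comes from a closed symmetric chain.

\emph{Step 2: traces.} A sheaf $E$ in the fixed locus $M_w^\iota$ has a linearization for $\{\pm1_S\}$, unique up to sign. Define $\tau_E\in\C^{S[2]}$, up to sign, by
\[\tau_E(p)=\sum_i(-1)^i\operatorname{tr}\big(\iota\mid\operatorname{Tor}_i(E,\C_p)\big).\]
This function is locally constant in families. The fixed loci $M_w^\iota$ form smooth proper families, so $E$ can be carried along a symmetric chain $\mathfrak c$, through fixed sheaves, to some $E'$.

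Then $\tau_{E'}=\pm W(\mathfrak c)\tau_E$, where the linear map $W(\mathfrak c)$ is defined move by move. For a deformation or an isomorphism of surfaces, it is induced by the bijection of $2$-torsion points. For an element of $A[2]$ it is the action above, and for a symmetric line bundle $\LL$ it is multiplication by $\tau_\LL$. For the duality it is the identity. For $\FM$ it is the finite Fourier transform, by the holomorphic Lefschetz formula. In each case $W(\mathfrak c)$ conjugates the projective action of $z\in A[2]$ to that of $\phi(z)$. Thus $W(\mathfrak c)\in\mathcal N$ for closed $\mathfrak c$.

\emph{Step 3: $W$ descends to $\mathcal C$.} Let $\mathfrak c$ be a closed symmetric chain with trivial operator. We must show that $W(\mathfrak c)=1$. Conjugating by a symmetric chain, we may assume that the triple is standard. Since $\phi=1$, the element $W(\mathfrak c)$ centralizes $A[2]$, so it lies in $A[2]$.

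Let $E\in M_w^\iota$, and choose $z\in A$ with $(zE)^{\oplus m}\in K$. Then $2z\in G_v$, and $(zE)^{\oplus m}$ is a point of $K^{ms}$ fixed by $(2z)\iota$. Carry $E$ and the torsion point $z$ along $\mathfrak c$. Symmetric fibres are isolated, so the point stays in the fibres of $\mathfrak c$, and it ends at $(zE')^{\oplus m}$.

Consider the pairs formed by an element of $\Aut_0(X)$ and a component of its fixed locus in the manifold $X^{ms}$. They form a natural local system, by Lemma \ref{const}. By Proposition \ref{kernel}, $\mathfrak c$ acts trivially on it. So $E$ and $E'$ lie in the same component of $M_w^\iota$, and $\tau_E$ is an eigenvector of $W(\mathfrak c)$.

Apply this to the ideal sheaf of two distinct points $p,q\in S[2]$ and $(k-2)/2$ general pairs of opposite points. By the Koszul resolution, its trace function is $-3$ at $p$ and $q$, and $1$ elsewhere. The translation part of $W(\mathfrak c)$ preserves every pair $\{p,q\}$, so it is zero. The functions vanish nowhere, so the character is trivial too. Hence $W$ defines a homomorphism $\mathcal C\to\mathcal N$, and composing it with the splitting gives the required lift.
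\end{proof}

\section{An application: the classical Torelli problem}\label{sectorelli}
We deduce Theorem \ref{C} from Theorems \ref{torelli} and \ref{main2}. Write $\N\subseteq\Or^+(\Lambda)$ for the monodromy group. It is the kernel of the homomorphism sending $g$ to $\det(g)$ times its action on $\Lambda^*/\Lambda$. The group $\Or(\Lambda^*/\Lambda)$ consists of the residues $t$ modulo $2k$ with $t^2\equiv1\pmod{4k}$, so it has order $2^{\rho(k)}$. The group $\Or(\Lambda)$ surjects onto it \cite[Theorem 1.14.2]{Nik79}. So does $\SO^+(\Lambda)$, since determinant and orientation can be corrected on a hyperbolic plane. Hence
\[[\Or^+(\Lambda):\N]=2^{\rho(k)}.\]

\begin{proof}[Proof of Theorem \ref{C}]
Let $k=1$, and let $g$ be a Hodge isometry between two varieties of type $(m,1)$. One of $\pm g$ preserves the orientation, so it is a parallel transport operator. The varieties are then bimeromorphic by Theorem \ref{torelli}.

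For any $k$, the marked moduli space of type $(m,k)$ has $[\Or(\Lambda):\N]=2^{\rho(k)+1}$ components. Each has one point over a very general period. The only Hodge isometries of such a period are $\pm1$, and $-1\notin\N$. So these points represent exactly $2^{\rho(k)}$ isomorphism classes.

These varieties have no nonzero rational $(1,1)$-class, so they contain no curves. A bimeromorphic map between two of them is resolved by a projective modification. The fibres of the modification are connected by curves, so they are contracted in the target. The map is therefore a morphism, and so is its inverse. Thus the $2^{\rho(k)}$ varieties are pairwise non-bimeromorphic.
\end{proof}

\appendix
\section{Lattices and Clifford algebras}\label{app}
We keep the notation $\Lambda=L\oplus\Z\delta$, $V$, $V'$ and $\omega_x$ of Section \ref{secaction}.

\subsection{The spin group}
\begin{lem}\label{clifford}
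Let $g\in\GL(\Lambda)$ and $\phi\in\GL(V_\Q)$ satisfy $\phi^*\omega_{gx}=\omega_x$ for all $x$, with $\omega$ as in \eqref{omega}. Suppose that $\phi$ stabilizes $V$ or $V'$. Then it stabilizes both, and $g$ is an isometry acting on $\Lambda^*/\Lambda$ as $\det(g)$. Moreover $g\neq-1$, and $g=1$ only if $\phi=\pm1$.
\end{lem}
\begin{proof}
Let $Q=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. For $x=\xi+t\delta$ put
\[c_x:=Q\omega_x=\begin{pmatrix}ktI&\hat\xi\\k\xi&-ktI\end{pmatrix},\qquad\text{so that}\quad c_x^2=-\tfrac k2(x,x).\]
Since $\det\phi=\pm1$, taking determinants gives $(gx,gx)=\pm(x,x)$. The signature $(3,4)$ forces $g$ to be an isometry. The $c_x$ define a representation of a Clifford algebra in seven variables. Its even part is central simple of dimension $64$, so the products $c_xc_y$ generate $\operatorname{End}(V_\Q)$.

With $\nu=Q\phi^TQ\phi$, the hypothesis reads $\phi^{-1}c_{gx}\phi=\nu^{-1}c_x$. Squaring gives $\nu^{-1}c_x=c_x\nu$ for non-isotropic $x$, hence for all $x$. So $\nu$ commutes with every $c_xc_y$. It is therefore a scalar, and $\nu=\pm1$. Setting $g'=\nu g$, we get
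\[\phi c_x\phi^{-1}=c_{g'x}.\]
The matrices show that $\sum_xc_xV'=V$ and $\sum_xc_xV=kV'$. So $\phi$ stabilizes both lattices.

For an orthogonal basis of $\Lambda_\Q$, the product of the seven operators $c_x$ is central, hence a nonzero scalar. Conjugation by $\phi$ multiplies it by $\det(g')$. So $\det(g')=1$ and $\det(g)=\nu$.

Since $\delta/2k$ generates $\Lambda^*/\Lambda$, we have $g'\delta=t\delta+2k\xi$ with $t\in\Z$ and $\xi\in L$. The operator $\frac12(1+c_\delta/k)=\operatorname{diag}(I,0)$ maps $V$ into $kV'=\Z^4\oplus k\Z^4$. So does its conjugate by $\phi$, which is
\[\operatorname{diag}\Big(\frac{1+t}2I,\ \frac{1-t}2I\Big)+c_\xi.\]
As $c_\xi V\subseteq kV'$, we get $t\equiv1\pmod{2k}$. Thus $g'$ acts trivially on $\Lambda^*/\Lambda$, and $g$ acts as $\nu=\det(g)$.

Finally, if $g=\pm1$ then $g'=1$, so $\phi$ is a scalar. Hence $\phi=\pm1$ and $g=1$.
\end{proof}

\subsection{Eichler transvections}\label{seceichler}
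For $e$ isotropic and $a\in e^\perp$ in an even lattice, set
\[t(e,a)(x)=x-(a,x)e+(e,x)a-\tfrac12(a,a)(e,x)e.\]
This isometry lies in $\SO^+$ and acts trivially on the discriminant group. It fixes $\langle e,a\rangle^\perp$, and $t(e,a)t(e,b)=t(e,a+b)$.

\begin{lem}\label{eichler}
The subgroup of $\SO^+(\Lambda)$ acting trivially on $\Lambda^*/\Lambda$ is generated by $\SO^+(L)$ and the transvections $t(e_2,a)$, $t(f_2,a)$, with $a\in U_1\oplus U_3\oplus\Z\delta$.
\end{lem}
\begin{proof}
By Eichler's criterion \cite[Proposition 3.3(i)]{GHS09}, these transvections generate a group that is transitive on primitive vectors $x$ with given square and given class $x/\operatorname{div}(x)\in\Lambda^*/\Lambda$. For $g$ in the subgroup, this applies to $g\delta$ and $\delta$. So we may assume that $g\delta=\delta$, and then $g\in\SO^+(L)$.
\end{proof}

\subsection{Avoiding walls}
Fix $R>0$ and a coset $\xi+rL$ with $r>0$. Two classes $\eta_1,\eta_2$ of positive square in this coset are \emph{adjacent} if $(\eta_1,\eta_2)>0$, the saturation of $\langle\eta_1,\eta_2\rangle$ has signature $(1,1)$, and it contains no $D$ with $-R\leq D^2<0$ and $(D,\eta_1)(D,\eta_2)\leq0$.

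\begin{lem}\label{walls}
Any two classes $\eta_1,\eta_2$ of positive square in $\xi+rL$ are joined by a sequence of adjacent classes.
\end{lem}
\begin{proof}
Passing through a third class, we may assume that $\eta_1,\eta_2$ are linearly independent. Their orthogonal complement contains a real hyperbolic plane. So there are real vectors $u$ with $(u,\eta_1)=(u,\eta_2)=1$ and with arbitrary square. Approximating and rescaling, we find $u\in L$ with
\[u^2>0,\qquad(u,\eta_i)>0,\qquad(u,\eta_i)^2>u^2\eta_i^2\qquad(i=1,2).\]
Choose $\eta_0$ in the coset outside the two planes $\langle\eta_i,u\rangle_\Q$. We show that $\eta=\eta_0+tru$ is adjacent to both $\eta_i$ for $t\gg0$.

For large $t$ we have $\eta^2>0$. The number $\beta=(\eta_i,\eta)$ is positive and grows linearly in $t$, while $\Delta=\beta^2-\eta_i^2\eta^2$ is positive and grows quadratically. The index $J$ of $\langle\eta_i,\eta,u\rangle$ in its saturation does not depend on $t$.

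Suppose that a forbidden $D$ exists. Then $JD=x\eta_i+y\eta$ with integers $x,y$. They have opposite signs because $D^2<0$, say $x<0<y$. Put $p=(JD,\eta_i)$ and $q=(JD,\eta)$. From $pq\leq0$ and $xp+yq=J^2D^2<0$ we get $p\geq0\geq q$, and then $|p|+|q|\leq J^2R$. Therefore
\[\Delta\leq y\Delta=\beta p-\eta_i^2q\leq J^2R(\beta+\eta_i^2),\]
which fails for large $t$.
\end{proof}

\subsection{A non-lifting result}
The next lemma is a variant, for the subgroup that we need, of the non-splitting theorem of Griess \cite{Gri73}. The group $\mathcal N$ was defined in Section \ref{seceven}.

\begin{lem}\label{nolift}
Let $k$ be even and $w=(0,h,0)$, with $h=x_1\wedge x_2+k\,x_3\wedge x_4$. The action of $\Nt$ on $A[2]$ does not lift to a homomorphism $\Nt\to\mathcal N$.
\end{lem}
\begin{proof}
The group $\Nt$ contains the stabilizer $\mathrm{Sp}$ of $h$ in $\SL_4(\Z)$. For $B\in h^\perp\subset L$, write $\mu^*B=B_y-b+B_s$, where $b$ is the mixed K\"unneth component. Let $\phi_B$ be the shear of $A$ along $\hat S$ with $\phi_B^*\wp=\wp+b$. Since $e^Bw=w$, formula \eqref{omegadef} gives $\phi_B^*\omega_{e^Bx}=\omega_x$. So $\Nt$ contains $h^\perp\rtimes\mathrm{Sp}$. A basis of $h^\perp$ is given by the $x_i\wedge x_j$ with $i\leq2<j$, and by $d=x_1\wedge x_2-k\,x_3\wedge x_4$.

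Let $\mathcal Q$ be the group of functions $S[2]\to\mathbb F_2$ of degree at most two, modulo constants. For $q\in\mathcal Q$, multiplication by $(-1)^q$ lies in $\mathcal N$. It acts on $A[2]$ as $\phi_B$, where $B$ modulo $2$ is the polar form of $q$. Hence any lift $\ell$ of $h^\perp\rtimes\mathrm{Sp}$ takes values in $\mathcal Q\rtimes\operatorname{Aff}(S[2])$.

Let $T=(\Z/3)^2\subset\SL_2(\Z)\times\SL_2(\Z)\subset\mathrm{Sp}$. As $T$ has odd order, after conjugating by $A[2]$ we may assume that $\ell(T)$ consists of linear maps of $S[2]$. On each irreducible $T$-constituent of $A[2]$, exactly one factor of $T$ acts non-trivially. On each constituent of $h^\perp/2h^\perp$, both factors do or neither does. So every $T$-equivariant homomorphism $h^\perp\to A[2]$ is zero.

It follows first that $\ell(B)$ has no translation part, so that $\ell(B)=q_B\in\mathcal Q$. It follows next that $B\mapsto q_B$ is the unique $T$-equivariant additive lift, namely
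\[q_{x_i\wedge x_j}=x_ix_j\quad(i\leq2<j),\qquad q_d=x_1x_2+x_1+x_2.\]

Let $u\in\mathrm{Sp}$ fix $x_1,x_4$ and send $x_2\mapsto x_2-kx_4$ and $x_3\mapsto x_3+x_1$. Then
\[u(x_2\wedge x_3)=x_2\wedge x_3-d+k\,x_1\wedge x_4.\]
Conjugation by $\ell(u)$ acts on $\mathcal Q$ by a substitution $x_i\mapsto u(x_i)+\epsilon_i$ with $\epsilon_i\in\mathbb F_2$, and it must send $q_B$ to $q_{uB}$. For $B=x_2\wedge x_3$ this means, modulo constants,
\[(x_2+\epsilon_2)(x_3+x_1+\epsilon_3)=x_2x_3+x_1x_2+x_1+x_2.\]
The coefficient of $x_3$ gives $\epsilon_2=0$, and that of $x_1$ gives $\epsilon_2=1$, a contradiction.
\end{proof}

\end{document}
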